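# Building Many Links in Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner adds $k$ links to a given network to raise aggregate equilibrium action in a game with local complementarities. A known index solves the case $k=1$, but using it repeatedly can take order $k^2$ links to match the best $k$. We give polynomial-time rules that fully match the best $k$-link intervention with a budget that does not depend on the size of the population. If the social multiplier stays at most $\mu$, adding stars greedily takes fewer than $(2\mu+2)k$ links. For every network and every strength of interaction, $O(k\log^6 2k)$ links suffice. Under the Small Set Expansion Hypothesis, the first bound is optimal up to a constant factor and the second cannot be lowered to $O(k)$. We also obtain a polylogarithmic approximation to the fewest new links that raise the spectral radius of a graph to a target.

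## 1 Introduction

Policies that create social ties rarely create only one. A mentoring program, a series of business meetings or a merger adds many links to a network that is already in place. The planner can afford a small share of the possible links, and the value of each depends on which others are built. Which should she choose?

Sun, Zhao and Zhou (2021; SZZ hereafter) ask how best to intervene in a network under a resource constraint, using the model of Ballester, Calvó-Armengol and Zenou (2006). They evaluate any given intervention, and their bridge and link indices identify the best single new link. Their Example 4 shows that even two links cannot be chosen one at a time. The reason is that links are complements, so the planner maximizes a supermodular function under a cardinality constraint. Problems of this type include densest $k$-subgraph, for which the best known approximation ratio is about $n^{1/4}$ (Bhaskara et al., 2010).

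In this paper we treat an arbitrary budget. In the spirit of Bulow and Klemperer (1996), we measure a tractable rule by the extra resources it needs to do at least as well as the optimum.

Our first result concerns networks whose social multiplier is at most $\mu$. There the right unit of intervention is a star. Repeatedly building the star with the highest gain per link matches the best $k$ links with fewer than $(2\mu+2)k$ links (Proposition 1). Under the Small Set Expansion Hypothesis, no polynomial-time rule does so with $\mu k/50$ links (Proposition 2). The multiplier therefore determines the cost of tractability up to a constant factor.

Our main result, Proposition 3, needs no bound on the multiplier. In every network, $O(k\log^6 2k)$ links found in polynomial time match the best $k$. This holds for bridges between two communities and for arbitrary new links. The difficulty is that near the spectral threshold an arbitrarily small loss in the quality of the links can forfeit almost the whole gain. We first spend a bounded number of links to exhaust the strong feedback loops that new links could create, and then buy links in batches.

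This paper builds on the literature on network design. Belhaj, Bervoets and Deroïan (2016) show that efficient networks built from scratch are nested split graphs, and Li (2023) treats weighted and directed networks. These characterizations do not say where to place links in an arbitrary existing network. For that task Taylor and Restrepo (2011), Tong et al. (2012) and Arrigo and Benzi (2016) give perturbative or heuristic rules aimed at the spectral radius or at walk counts. Stars already appear in the analysis of Taylor and Restrepo. Guarantees are known for algebraic connectivity, which is concave in the link weights (Kolla et al., 2010), and for broadcast probability (Bhaskara et al., 2024). We know of no earlier guarantee of the present kind for aggregate Katz-Bonacich centrality or the spectral radius.

Our methods also draw on work on small-set expansion. Lemma 3 is a relative of the logarithmic approximations of Raghavendra, Steurer and Tetali (2010), Kwok and Lau (2012), and Oveis Gharan and Trevisan (2012). Its proof uses the divisible sandpile of Levine and Peres (2009), a form of which Fountoulakis, Wang and Yang (2020) apply to local clustering. Subsets of highest average value are a standard tool for supermodular functions (Nagano, Kawahara and Aihara, 2011).

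## 2 Adding links to a network: Theory

### 2.1 Setup

**Baseline game.** Players $N=\{1,\dots,n\}$ are linked by a simple undirected network with adjacency matrix $G$. Player $i$ chooses $a_i\ge0$ and receives
$$a_i-\tfrac12a_i^2+\delta\sum_j g_{ij}a_ia_j ,$$
where $\delta>0$ is rational and $\delta\lambda_{\max}(G)<1$. As in Section 4 of SZZ, all characteristics equal one. Let $M(G)=(I-\delta G)^{-1}$. The unique equilibrium is the vector of Katz-Bonacich centralities $M(G)\mathbf 1$, and aggregate action is $b(G)=\mathbf 1'M(G)\mathbf 1$. The *multiplier* of $G$ is $\|M(G)\|=1/(1-\delta\lambda_{\max}(G))$.

**Interventions.** The planner may build links from a set $\mathcal E$ of *eligible* absent links. We identify a set of links with its adjacency matrix. The benchmark for a budget $k\le|\mathcal E|$ is
$$\mathrm{OPT}_k=\max\{b(G+C):\ C\subseteq\mathcal E,\ |C|\le k\}.$$
In the *link problem* every absent link is eligible. Deleting links never raises $b$, so this covers all structural interventions that change at most $k$ links. In the *bridge problem*, $G$ consists of two isolated networks and the eligible links are those between them.

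**Convention.** If $\delta\lambda_{\max}(G+Q)\ge1$, best responses diverge and we set $b(G+Q)=\infty$. This case does not arise when all interventions within the enlarged budget satisfy the spectral condition. If it does arise, the planner can reach any finite level above $b(G)$ by building the links of $Q$ in turn and stopping with a link of partial weight.

**Notation.** We write $\mathbf 1_T$ for the indicator of $T$, $e_j=\mathbf 1_{\{j\}}$, and $x(T)=\sum_{i\in T}x_i$. The positive and negative parts of a vector $u$ are $u^+$ and $u^-$. Inequalities between vectors or matrices are entrywise, and $\log$ has base 2.

### 2.2 Complementarity between links

**Lemma 1.** *(i) The function $Q\mapsto b(G+Q)$ is increasing and supermodular.*

*(ii) If $x=M(G)\mathbf 1$ and $b(G+P)<\infty$, then*
$$b(G+P)-b(G)=\delta\,x'Px+\delta^2(Px)'M(G+P)(Px).\tag{1}$$

Both facts are standard. The first term in (1) is the lower bound behind Corollary 1 of SZZ. The second term records complementarity, and it can dominate even when the multiplier is small.

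**Example 1.** One community has $k$ leaders of centrality $\beta$ and one leader of centrality $\hat\beta\ge3\beta$, with $\hat\beta/\beta$ bounded. All the leaders are far more central than the other members. The second community has $k^2$ isolated players. An isolated player who is linked to leaders of total centrality $s$ generates a gain of about $\delta^2s^2$.

The key bridge then always joins the top leader to a fresh player and gains $\delta^2\hat\beta^2$. Joining the $k$ other leaders to one player gains $\delta^2k^2\beta^2$. Hence order $k^2$ successive key bridges are needed to reach $\mathrm{OPT}_k$. The Appendix constructs such a network with multiplier at most 5.

### 2.3 Buying links in batches

The example suggests buying links in batches. The next lemma turns an approximately best batch into an exact match of the benchmark. It allows other links to be added between batches.

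**Lemma 2.** *Let $F$ be an increasing supermodular set function with values in $\mathbb R\cup\{\infty\}$, and let $|C|\le k$. Let $P_1,\dots,P_m$ be nonempty sets, and let $Q_1,\dots,Q_m$ satisfy $Q_i\cap P_i=\emptyset$ and $Q_i\cup P_i\subseteq Q_{i+1}$. Suppose that $F(Q_m\cup P_m)<F(C)$, and put*
$$\pi_i=\frac{F(Q_i\cup P_i)-F(Q_i)}{|P_i|}.$$
*Suppose that for every $i$:*

*(a) $F(Q_i\cup P)-F(Q_i)\le\pi_i|P|$ for all $P\subseteq P_i$;*

*(b) $F(Q_i\cup C)-F(Q_i)\le\kappa k\pi_i$.*

*Then $\sum_i|P_i|<(\kappa+1)k$.*

The usual greedy argument only shrinks the gap to the optimum geometrically. Here the gap closes, because a link bought outside $C$ keeps its value when $C$ is added.

## 3 The key star

### 3.1 The key star rule

**Definition 1.** For each player $j$, consider the remaining eligible links from $j$ to her $k$ most active potential partners in the current equilibrium (all of them, if there are fewer). A *key star* is a nonempty subset of one of these $n$ sets that has the highest gain in aggregate action per link.

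**Proposition 1.** *Let $\mathcal E$ be arbitrary. Suppose that $G+Q$ satisfies the spectral condition and has multiplier at most $\mu$ whenever $Q\subseteq\mathcal E$ and $|Q|\le(2\mu+2)k$. Build key stars until at least $(2\mu+1)k$ links have been built or none remain. This takes polynomial time, uses fewer than $(2\mu+2)k$ links, and yields aggregate action at least $\mathrm{OPT}_k$.*

For instance, with a multiplier of at most 2, six times the budget suffices in a population of any size.

### 3.2 Can any rule do better?

We use the following conjecture of Raghavendra and Steurer (2010).

**Small Set Expansion Hypothesis (SSEH).** For every $\eta>0$ there is $\zeta>0$ such that the following problem is NP-hard. Given a regular graph on $n_0$ vertices with random walk matrix $W$, distinguish between two cases:

- *Yes:* some set $T$ of size $\zeta n_0$ has $\mathbf 1_T'W\mathbf 1_T\ge(1-\eta)|T|$.
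- *No:* every set $T$ of size $\zeta n_0$ has $\mathbf 1_T'W\mathbf 1_T\le\eta|T|$.

**Proposition 2.** *Assume SSEH and $\mathrm P\ne\mathrm{NP}$. Fix $\chi\ge1$, $0<\alpha\le1$ and $\mu\ge50\chi/\alpha$. No polynomial-time algorithm always finds $Q\subseteq\mathcal E$ with*
$$|Q|\le\chi k\quad\text{and}\quad b(G+Q)-b(G)\ge\alpha\,(\mathrm{OPT}_k-b(G)).$$
*This holds for both the link problem and the bridge problem, even on instances that satisfy the hypothesis of Proposition 1.*

With $\alpha=1$, this shows that the key star rule is optimal up to a constant factor. It also shows that no fixed multiple of the budget secures a fixed share of the optimal gain in all networks.

## 4 Key links in arbitrary networks

### 4.1 A guarantee without the multiplier

**Proposition 3.** *Let $N_1,N_2\subseteq N$, and let $\mathcal E$ consist of all absent links with one end in $N_1$ and the other in $N_2$. A deterministic polynomial-time algorithm finds $Q\subseteq\mathcal E$ with*
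$$b(G+Q)\ge\mathrm{OPT}_k\qquad\text{and}\qquad|Q|\le c\,k\log^6(2k),$$
*where $c$ is an absolute constant.*

The link problem is the case $N_1=N_2=N$. In the bridge problem, $N_1$ and $N_2$ are the two communities.

**Corollary 1.** *In the same setting, suppose that $k^*\ge1$ is the least number of eligible links that raises aggregate action to at least a given rational target. Then $O(k^*\log^6 2k^*)$ links that do so can be found in polynomial time. The same holds for a target on the spectral radius.*

Both results come from one threshold problem. A *Stieltjes matrix* is a symmetric positive definite matrix with nonpositive off-diagonal entries. Its inverse is nonnegative, and its principal submatrices and Schur complements are Stieltjes (Berman and Plemmons, 1994).

**Definition 2.** A *system* consists of a Stieltjes matrix $A$ indexed by a set $V$, subsets $V_1,V_2\subseteq V$, and a set $\mathcal E$ of eligible links joining $V_1$ to $V_2$, such that
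$$A_{ij}\le-1\quad\text{whenever } i\in V_1,\ j\in V_2,\ i\ne j,\ \{i,j\}\notin\mathcal E.\tag{2}$$
Adding $P\subseteq\mathcal E$ replaces $A$ by $A-P$ and $\mathcal E$ by $\mathcal E\setminus P$. The set $P$ *tips* the system if $A-P$ is not positive definite.

Adding links that do not tip a system gives another system, and so does deleting a node. For a target $v>b(G)$, take $V_1=N_1$, $V_2=N_2$ and
$$A=\frac1\delta\Big(I-\delta G-\frac{\mathbf 1\mathbf 1'}{v}\Big).\tag{3}$$
Then $Q$ tips the system exactly when $b(G+Q)\ge v$. Condition (2) says that a pair can be ineligible only because it is already linked.

### 4.2 Finding cohesive groups

For a system, write $M=(m_{ij})=A^{-1}$. The *cohesion* of a group $T$ is $q(T)=\mathbf 1_T'M\mathbf 1_T$, a weighted count of the walks that start and end in $T$.

We need a slightly more general notion. An *item* $a$ has a location $j(a)\in V$ and a weight $w_a\ge0$. For a set $D$ of items, put
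$$\nu_D=\sum_{a\in D}w_ae_{j(a)},\qquad R(D)=\nu_D'M\nu_D.$$
This reflects the equivalence found by SZZ: a new link from $i$ acts on $j$ as a subsidy proportional to the action of $i$.

**Lemma 3.** *Given a Stieltjes matrix, a nonempty finite collection of items and a power of two $t$, one can find in polynomial time a set $D$ that maximizes $R(D)/|D|$ over $1\le|D|\le t$ to within a factor $12\log(2t)$.*

The candidates come from characteristic interventions that subsidize one player and impose a uniform tax.

### 4.3 Exhausting strong feedback

From now on $k$ is a power of two and $L=\log(2k)$. For $a\in\{1,2\}$ let $\bar m_a=\max_{j\in V_a}m_{jj}$, with $\bar m_a=0$ if $V_a$ is empty.

**Definition 3.** A system is *calm* if $x'Cx\le\frac12x'Ax$ for all $x$ and all $C\subseteq\mathcal E$ with $|C|\le k$. It is *hot* if $\bar m_1\bar m_2\ge576$.

In a calm system, a second-order expansion values any $k$ links to within a factor of two, so Lemma 3 supplies the batches that Lemma 2 requires. The next lemma is the central step.

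**Lemma 4.** *There is a procedure that adds eligible links to a system and stops with a correct report that the system is tipped, hot or calm. After a report of calm it may be called again, and other links may be added between calls. Each call takes polynomial time, and all calls together add $O(kL^6)$ links.*

The procedure keeps one cohesive group at each of $L$ scales and builds links that make one of these groups markedly more cohesive. This can happen only a limited number of times. When it is no longer possible, condition (2) rules out strong feedback everywhere in the network.

A hot system is handled by holding the action of one player fixed. This is needed at most once.

**Lemma 5.** *Suppose a system is hot, with $\bar m_1,\bar m_2$ attained at $r_1,r_2$. Add any links that do not tip it. Suppose the system obtained by then deleting $r_1$ is also hot, with its maxima attained at $j_1,j_2$. Then adding those of $\{r_1,j_2\}$ and $\{j_1,r_2\}$ that are still eligible tips the full system.*

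## 5 Extensions and concluding remarks

### 5.1 Weights and characteristics

The proofs of Propositions 1 and 3 apply to any symmetric nonnegative rational matrix $G$, with new links of weight one. For Proposition 3, each ineligible pair between $N_1$ and $N_2$ must already have weight at least one. The proofs also apply to positive characteristics $\theta$ when the objective is $\theta'M(G+Q)\theta$. One replaces $\mathbf 1$ by $\theta$ in Lemma 1 and in (3).

### 5.2 Concluding remarks

Complementarity defeats the link-by-link approach, but a polylogarithmic increase in the budget overcomes it in every network. Proposition 3 is a statement about tractability: its constants are large, and the key star rule is the practical prescription.

Several questions remain. The best overhead in terms of $k$ is at most $O(\log^6 2k)$ and, conditionally on SSEH, unbounded. We have not determined its order. Our results also do not cover utilitarian welfare, or unweighted aggregate action with unequal characteristics.

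## Appendix: Proofs

We use three facts about a Stieltjes matrix $A$ with inverse $M$. First, $|x|'A|x|\le x'Ax$, and by the Cauchy-Schwarz inequality
$$(\nu'x)^2\le(\nu'M\nu)(x'Ax).\tag{4}$$
Second, if $P\ge0$ and $A-P$ is Stieltjes with inverse $\hat M$, then
$$\hat M=M+MPM+MP\hat MPM\ge M.\tag{5}$$
Third, for every $u\ne0$,
$$\sum_{i\ne j}|A_{ij}|\,u_i^+u_j^-=\frac{u'Au-|u|'A|u|}{4}<\frac{u'Au}4.\tag{6}$$

**Proof of Lemma 1:** Let $A$ be Stieltjes, let $\theta\ge0$, and put $f(Q,x)=2\theta'x-x'(A-Q)x$. Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. For $x,y\ge0$,
$$x_ix_j+y_iy_j\le(x\vee y)_i(x\vee y)_j+(x\wedge y)_i(x\wedge y)_j,$$
with equality when $i=j$. Hence
$$f(P,x)+f(Q,y)\le f(P\cup Q,x\vee y)+f(P\cap Q,x\wedge y).$$
Taking suprema, as in Topkis (1978), shows that $\sup_{x\in X}f(Q,x)$ is increasing and supermodular in $Q$. This holds for $X=\mathbb R^n_+$ and for $X=\{x\ge0:x_r=1\}$.

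With $A=I/\delta-G$ and $\theta=\mathbf 1/\delta$, the first supremum is $b(G+Q)/\delta$. This proves (i). Part (ii) is (5) for the same $A$. ∎

**Proof of Lemma 2:** The hypotheses make all values below finite. Let $l$ minimize $\pi_l$, and note that $\pi_l\ge0$. For $i<l$, supermodularity and (a) give
$$F(Q_i\cup P_i\cup C)-F(Q_i\cup C)\ge F(Q_i\cup P_i)-F(Q_i\cup(P_i\cap C))\ge\pi_i|P_i\setminus C|.$$
Summing and using monotonicity,
$$F(Q_l\cup C)-F(C)\ge\pi_l\Big(\sum_{i<l}|P_i|-k\Big).$$
Also,
$$F(C)-F(Q_l)>F(Q_m\cup P_m)-F(Q_l)\ge\pi_l\sum_{i\ge l}|P_i|.$$
Adding these and using (b) yields $\kappa k\pi_l>\pi_l(\sum_i|P_i|-k)$. Thus $\pi_l>0$, and the claim follows. ∎

**Proof of Proposition 1:** Let $C$ attain $\mathrm{OPT}_k$. Consider a step at which the links $Q$ have been built, the equilibrium is $x$, and the key star gains $\pi$ per link. Since $|Q|<(2\mu+1)k$, the hypothesis covers $Q\cup C$ and every candidate star.

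Let $C'=C\setminus Q$, and let $d_j$ be the degree of $j$ in $C'$. If $d_j>0$, the star from $j$ to her $d_j$ most active potential partners is a candidate, and their total action is at least $(C'x)_j$. By (1) and $M(\cdot)\ge I$,
$$\pi d_j\ge2\delta x_j(C'x)_j+\delta^2(C'x)_j^2.$$
Summing over $j$ and using (1) again,
$$b(G+Q+C')-b(G+Q)\le\delta x'C'x+\mu\delta^2\|C'x\|^2\le2\mu k\pi.$$
So (b) of Lemma 2 holds with $\kappa=2\mu$. Condition (a) holds because nonempty subsets of candidates are candidates.

If the final action were below $\mathrm{OPT}_k$, then fewer than $(2\mu+1)k$ links would have been built and some link of $C$ would remain. This contradicts the stopping rule. The last star has at most $k$ links, which gives the bound on the budget.

Finally, for a supermodular gain, a subset with the highest gain per element is found by polynomially many submodular minimizations. Each takes polynomial time (Grötschel, Lovász and Schrijver, 1981). ∎

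**A tree used in Example 1 and Proposition 2:** Let $p$ be a large integer and $\delta=1/(4p)$. Let $\mathcal T$ be the rooted tree of depth three in which every non-leaf has $p^2$ children. In the orthonormal basis of level indicators, its adjacency matrix is a path with weights $p,p,p$. Hence $\delta\lambda_{\max}(\mathcal T)\le1/2$.

The equilibrium equations show that a parent is at least $\delta p^2=1/(16\delta)$ times as central as her child. If $\beta$ is the centrality of the root, then
$$\beta\ge(16\delta)^{-3},\quad\text{and nodes at depth } l \text{ have centrality at most }(16\delta)^l\beta.\tag{7}$$

**Details of Example 1:** The first community consists of $k$ copies of $\mathcal T$ and one tree formed by gluing four further copies at their roots. The leaders are the roots.

The glued tree has level weights $2p,p,p$, so its multiplier is at most 4. It has $O(p^6)$ nodes, so its root has centrality $\hat\beta=O(p^3)=O(\beta)$. Gluing does not lower the centrality of any child. Hence $\hat\beta-1\ge4(\beta-1)$, and $\hat\beta\ge3\beta$ for large $p$.

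Fix $k$ and let $p\to\infty$. For any set $Q$ of at most $k^2$ bridges, $\|M(G+Q)-M(G)\|=O(\delta)$, so the multiplier stays below 5. Non-leaders have centrality $O(\delta\beta)$. By (1) the gain is $\delta^2(\sum_js_j^2+o(\beta^2))$, where $s_j$ is the total centrality of the leaders linked to the isolated player $j$. Since $2\beta\hat\beta+\beta^2\le\frac79\hat\beta^2$, each of the first $k^2$ key bridges joins the top leader to a fresh player. ∎

**Proof of Proposition 2:** Put $\ell=\lfloor\mu/4\rfloor\ge\mu/5$ and $\eta=1/(2\ell^4\mu^2)$. Take a $d$-regular instance of the SSEH problem and let $k=\zeta n_0$. We may assume $k\ge2$.

*Construction.* Let $p$ be a multiple of $d\ell$ and $\delta=1/(4p)$. The first community is $\mathcal T$. The second has one *hub* for each vertex of the instance. Each edge of the instance is replaced by $8p^2(1-1/\ell)/d$ *connectors*, each adjacent to the two hubs of that edge.

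If $J$ is the hub-connector incidence matrix, then $\delta^2JJ'=(1-1/\ell)(I+W)/2$. So the multiplier of $G$ is at most $2\ell\le\mu/2$. The block $\Gamma$ of $M(G)$ on the hubs satisfies
$$\Gamma^{-1}=I-\delta^2JJ'=\frac1\ell I+\Big(1-\frac1\ell\Big)\frac{I-W}2.\tag{8}$$

Below, $O(\cdot)$ hides factors that are polynomial in $n_0$ and independent of $p$. All requirements on $p$ are therefore met by a value polynomial in $n_0$.

Let $|Q|\le(2\mu+2)k$. For large $p$ we have $\delta\|Q\|\le1/\mu$. Then $G+Q$ has multiplier at most $\mu$, and $\|M(G+Q)-M(G)\|=O(\delta)$.

*The gain.* The second community has $O(\delta^{-2})$ members, so their centralities are $O(1/\delta)$. By (7), every node other than the root has centrality $O(\delta\beta)$, and those not adjacent to the root have centrality $O(\delta^2\beta)$.

Let $T$ be the set of new neighbors of the root, and let $x=M(G)\mathbf 1$. Then $x'Qx=O(\delta^2\beta^2)$ and $\|Qx-\beta\mathbf 1_T\|=O(\delta\beta)$. By (1),
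$$b(G+Q)-b(G)=\delta^2\beta^2\big(\mathbf 1_T'M(G)\mathbf 1_T+O(\delta)\big).\tag{9}$$

*Yes case.* Link the root to the hubs of the promised set $T$. These $k$ links are bridges. By (4) and (8),
$$\mathbf 1_T'\Gamma\mathbf 1_T\ge\frac{k^2}{\mathbf 1_T'\Gamma^{-1}\mathbf 1_T}\ge\frac{k}{1/\ell+\eta/2}\ge\frac{2\ell k}3.$$
For large $p$, the optimal gain is thus at least $\delta^2\beta^2\ell k/2$.

*No case.* Let $Q$ be any set of at most $s=\chi k\le\mu k$ absent links, and let $S$ be the set of hubs in $T$. Put $z=\Gamma\mathbf 1_S$ and $y=(z-\mathbf 1)^+$. Since $\Gamma\ge0$ and $\Gamma\mathbf 1=\ell\mathbf 1$, we have $0\le z\le\ell\mathbf 1$ and $\mathbf 1'z=\ell|S|$. So the support of $y$ lies in a set $Y$ with $k\le|Y|\le\ell\mu k$.

Averaging the No condition over the $k$-subsets of $Y$ gives $\mathbf 1_Y'W\mathbf 1_Y\le2\eta|Y|^2/k$. Hence $y'Wy\le2\eta\ell^4\mu^2k=k$.

The vector $z-y$ equals one on the support of $y$ and is at most one elsewhere. By (8), $y'\Gamma^{-1}(z-y)\ge0$. Therefore
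$$\tfrac12\,y'(I-W)y\le y'\Gamma^{-1}y\le y'\Gamma^{-1}z=y(S).$$
It follows that $y(S)^2\le s\|y\|^2\le s(2y(S)+s)$, so $y(S)\le(1+\sqrt2)s$. Thus $\mathbf 1_S'\Gamma\mathbf 1_S=z(S)\le|S|+2.5s$.

The tree has multiplier at most 2. For a connector $i$, the identity $M(G)=I+\delta GM(G)$ shows that each entry in row $i$ of $M(G)-I$ is $O(\delta)$. Hence $\mathbf 1_T'M(G)\mathbf 1_T\le4.5s+O(\delta)$. By (9), the gain is below $5\chi k\,\delta^2\beta^2$ for large $p$.

Since $5\chi\le\alpha\mu/10\le\alpha\ell/2$, the gain achieved by the supposed algorithm would distinguish the two cases. ∎

**Proof of Lemma 3:** We start with a rounding fact. Let $z\in[0,1]^V$ be supported on a nonempty set $X$, with $\mathbf 1'z\le s$ for a positive integer $s$. Let $T$ consist of the $\min(s,|X|)$ nodes of $X$ where $Mz$ is largest. Since $Mz\ge0$, we have $\mathbf 1_T'Mz\ge z'Mz$. The Cauchy-Schwarz inequality then gives
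$$q(T)\ge z'Mz.\tag{10}$$

*Step 1: one item of weight one at each node.* Let $h=M\mathbf 1>0$. Fix a node $r$ and let $X=X_r=\{j:h_j\ge h_r\}$. The matrix $\tilde A=(M_{XX})^{-1}$ is a Schur complement of $A$, so it is Stieltjes. Eliminating $X^c$ from $Ah=\mathbf 1$ gives
$$\tilde Ah_X=\mathbf 1-A_{XX^c}(A_{X^cX^c})^{-1}\mathbf 1\ge0.$$

For $s=1,2,4,\dots,t$, let $u^s$ minimize
$$\tfrac12u'\tilde Au-u_r+\tfrac1s\mathbf 1'u\quad\text{over }u\in\mathbb R^X_+.$$
Convex quadratic programs can be solved exactly in polynomial time (Kozlov, Tarasov and Khachiyan, 1979). Put $\nu^s=e_r-\tilde Au^s$.

The optimality conditions say that $\nu^s_j\le1/s$, with equality on the support $Z_s$ of $u^s$. They also give $u^1=0$. Outside $Z_s$ we have $\nu^s_j\ge0$ by the sign pattern of $\tilde A$. Moreover, $h_X'\nu^s=h_r-(\tilde Ah_X)'u^s\le h_r$, so $\mathbf 1'\nu^s\le1$.

Apply (10) to $s\nu^s$. This gives a set $T_{r,s}$ of size at most $s$ with $q(T_{r,s})\ge s^2(\nu^s)'M_{XX}\nu^s$. Among all these sets, return the one with the largest ratio $q(T_{r,s})/|T_{r,s}|$, and call that ratio $\rho$. Then
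$$(\nu^s)'M_{XX}\nu^s\le\rho/s.$$

Since $M_{XX}e_r=u^s+M_{XX}\nu^s$ for every $s$, we have $u^{2s}\le u^s+M_{XX}\nu^s$. Sum this over $Z_{2s}$ and use $\mathbf 1_{Z_{2s}}\le2s\nu^{2s}$:
$$\mathbf 1'u^{2s}\le\mathbf 1'u^s+2s\,(\nu^{2s})'M_{XX}\nu^s\le\mathbf 1'u^s+\sqrt2\,\rho.$$
Hence $\mathbf 1'u^t\le\sqrt2\,\rho\log t$. For any nonempty $T$ with $|T|\le t$, it follows that
$$\sum_{j\in T\cap X_r}m_{rj}\le\mathbf 1'u^t+\mathbf 1_{T\cap X}'M_{XX}\nu^t\le\sqrt2\,\rho\log t+\sqrt{q(T)\rho/t}.$$

For any two nodes $r,j$, either $j\in X_r$ or $r\in X_j$. So the left side, summed over $r\in T$, is at least $q(T)/2$. With $\xi=q(T)/(\rho|T|)$ we obtain
$$\xi\le2\sqrt2\log t+2\sqrt\xi\le2\sqrt2\log t+\xi/2+2.$$
Thus $\xi\le6\log(2t)$.

*Step 2: general items.* If all weights are zero, any single item will do. Otherwise discard the items of weight zero. Let $Z$ be the matrix with columns $w_ae_{j(a)}$, and let $\Delta$ be the diagonal part of $Z'MZ$. By the Woodbury identity,
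$$(\Delta+Z'MZ)^{-1}=\Delta^{-1}-\Delta^{-1}Z'(A+Z\Delta^{-1}Z')^{-1}Z\Delta^{-1}.$$
The matrix $Z\Delta^{-1}Z'$ is diagonal and nonnegative, so the inner inverse is nonnegative. Hence $\Delta+Z'MZ$ is the inverse of a Stieltjes matrix. Its quadratic form at $\mathbf 1_D$ lies between $R(D)$ and $2R(D)$. Applying Step 1 to it proves the lemma. ∎

**Proof of Lemma 4:** Let $B$ be the least power of two that is at least $10^6L^3$. Put
$$\varepsilon=\frac1{100L},\qquad K=12\log(2Bk)=O(L).$$
For each of the $L$ scales $t=1,2,4,\dots,k$, the procedure keeps a nonempty group $U_t\subseteq V_2$ with $|U_t|\le Bt$. The groups are retained between calls. In terms of the current system, define
$$\sigma_t=\sqrt{q(U_t)},\qquad g^t=M\mathbf 1_{U_t}/\sigma_t.$$
Then $g^t\ge0$, $(g^t)'Ag^t=1$ and $g^t(U_t)=\sigma_t$.

The *link items* at scale $t$ are the ordered pairs $(i,j)$ with $\{i,j\}\in\mathcal E$. The pair $(i,j)$ has location $j$ and weight $g^t_i$. Write $R_t$ for the corresponding function $R$. The common factor $1/\sigma_t$ can be dropped in computations, so these stay rational.

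*The procedure.*

1. If the system is tipped or hot, report this and stop. If $\bar m_1\bar m_2\le1/(16k^2)$, report calm and stop. The first time this step is passed, set every $U_t$ equal to $\{j\}$, where $j$ attains $\bar m_2$.

2. For each $t$, apply Lemma 3 with size $t$ to unit items on $V_2\setminus U_t$. Suppose it returns $T$ with $q(T)/|T|\ge3q(U_t)/(Bt)$. Put $a=|T|/(Bt)$, replace $U_t$ by the set that (10) gives for $z=\mathbf 1_{U_t\cup T}/(1+a)$, $X=U_t\cup T$ and $s=Bt$, and return to step 1.

3. For each $t$, apply Lemma 3 with size $Bk$ to the link items. If it returns $D$ with $R_t(D)/|D|\ge1/(KBk)$, add the links underlying $D$ and return to step 1.

4. Report calm and stop.

A test with no items is skipped.

*The number of links.* Let $\Phi=\sum_t\ln q(U_t)$. By (5), adding links never lowers $\Phi$, $\bar m_1$ or $\bar m_2$.

In step 2 we have $q(U_t\cup T)\ge(1+3a)q(U_t)$ and $1/(Bk)\le a\le1/8$. So $q(U_t)$ is multiplied by at least
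$$\frac{1+3a}{(1+a)^2}\ge1+\frac a2\ge1+\frac1{2Bk}.$$

In step 3 the added set $P$ satisfies $|P|\le|D|$ and $Pg^t\ge\nu_D$. Unless the system tips, (5) shows that $q(U_t)$ is multiplied by at least $1+R_t(D)$. So $\Phi$ rises by at least $|D|/(2KBk)$.

Let $\bar m_1^0,\bar m_2^0$ be the values when the groups are created. At that time $q(U_t)=\bar m_2^0$ and $\bar m^0_1\bar m^0_2>1/(16k^2)$. Whenever step 1 is passed,
$$q(U_t)\le(Bk)^2\bar m_2\le(Bk)^2\,\frac{576}{\bar m_1^0}\le(Bk)^2\cdot576\cdot16k^2\,\bar m_2^0.$$
At such times $\Phi$ exceeds its initial value by $O(L^2)$. Hence the number of steps is polynomial. Allowing for one last batch, the procedure adds at most $2KBk\cdot O(L^2)+Bk=O(kL^6)$ links over all calls.

*Correctness of a calm report.* It suffices to show $x'Cx\le1/2$ when $x\ge0$, $x'Ax=1$, $C\subseteq\mathcal E$ and $|C|\le k$. By (4), $x(T)\le\sqrt{q(T)}$ for every $T$. In particular $x'Cx\le2k\sqrt{\bar m_1\bar m_2}$, which justifies the report in step 1.

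Now suppose step 4 is reached. Since step 2 found nothing, every $T\subseteq V_2\setminus U_t$ with $|T|\le t$ has $q(T)\le36L\sigma_t^2/B\le\varepsilon^2\sigma_t^2$. So
$$x(T)\le\varepsilon\sigma_t\quad\text{for such }T.\tag{11}$$
Since step 3 found nothing, every set $D$ of at most $Bk$ link items has $R_t(D)\le|D|/(Bk)$. By (4),
$$\sum_{(i,j)\in D}g^t_ix_j\le\sqrt{|D|/(Bk)}\quad\text{for such }D.\tag{12}$$

Call a node $i$ *covered* if $\varepsilon x_i\le g^t_i$ for some $t$. Let $y$ equal $x$ on uncovered nodes and zero on covered nodes.

*Links with a covered end.* Orient each such link of $C$ away from a covered end, and assign it to a scale that covers that end. This gives sets $D_t$ with $\sum_t|D_t|\le k$. By (12), the sum of $x_ix_j$ over these links is at most
$$\frac1\varepsilon\sum_t\sqrt{\frac{|D_t|}{Bk}}\le\frac1\varepsilon\sqrt{\frac LB}\le0.1.$$

*Links with no covered end.* Fix $t$, and drop it from $U_t$, $\sigma_t$ and $g^t$. We claim that
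$$y(T)\le2\varepsilon\sigma\qquad\text{if }T\subseteq V_2,\ |T|\le t,\tag{13}$$
$$y(S)\le6.5/\sigma\qquad\text{if }S\subseteq V_1,\ |S|\le k/t.\tag{14}$$

For (13), let $T_0$ be the set of uncovered nodes in $T\cap U$. Then
$$x(T_0)^2\le q(T_0)\le\mathbf 1_{T_0}'M\mathbf 1_U=\sigma g(T_0)\le\varepsilon\sigma\,x(T_0).$$
So $x(T_0)\le\varepsilon\sigma$, and (11) bounds the contribution of $T\setminus U$.

For (14), put $u=x-2g$. Then $y/2\le u^+\le x$ and $u^-\le2g$. Also,
$$u^-(U)\ge2\sigma-x(U)\ge\sigma,\qquad u'Au=5-4x(U)/\sigma\le5.$$
In particular,
$$\frac\sigma2\,y(S)\le\sum_{i\in S,\,j\in U}u_i^+u_j^-.$$
The terms with $i=j$ vanish. There are at most $Bk$ terms, so by (12) the eligible pairs contribute at most 2. All other pairs have $|A_{ij}|\ge1$ by (2), so by (6) they contribute at most $5/4$. This proves (14).

Rank $V_1$ and $V_2$ separately in decreasing order of $y$. The $k$ largest products $y_iy_j$ with $(i,j)\in V_1\times V_2$ can be chosen among pairs whose ranks have product at most $k$. Group these pairs by the scale $t$ for which the rank of $j$ lies in $[t,2t)$. The rank of $i$ is then at most $k/t$. By (13) and (14), each scale contributes at most $13\varepsilon$. So the links with no covered end contribute at most $13\varepsilon L=0.13$.

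Altogether, $x'Cx\le2(0.1+0.13)<1/2$. ∎

**Proof of Lemma 5:** Let $M,\bar m_1,\bar m_2$ refer to the original hot system, and let $\gamma=(\bar m_1/\bar m_2)^{1/4}$. Define the nonnegative vectors
$$h^1=\frac{\gamma Me_{r_1}}{\bar m_1},\qquad h^2=\frac{Me_{r_2}}{\gamma\bar m_2}.$$
Since $m_{ij}^2\le m_{ii}m_{jj}$, we have $h^1_{r_1}=\gamma$ and $h^1\le1/\gamma$ on $V_2$. Likewise $h^2_{r_2}=1/\gamma$ and $h^2\le\gamma$ on $V_1$. Both vectors satisfy $h'Ah=(\bar m_1\bar m_2)^{-1/2}\le1$.

Let $M^\circ,\bar m_1^\circ,\bar m_2^\circ$ refer to the later system with $r_1$ deleted, and pad $M^\circ$ with zeros at $r_1$. Suppose that the final matrix $\hat A$ is positive definite. Adding links does not raise the quadratic form at a nonnegative vector, so the bounds on $h^1,h^2$, and on $w$ below, hold for $\hat A$.

*Case 1: $\bar m_2^\circ\ge4/\gamma^2$.* Put $w=2M^\circ e_{j_2}/(\gamma\bar m_2^\circ)$ and $u=h^1-w$. Then $w'\hat Aw\le1$, $u_{r_1}=\gamma$ and $u_{j_2}\le-1/\gamma$.

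*Case 2: $\bar m_2^\circ<4/\gamma^2$.* Then $\bar m_1^\circ>144\gamma^2$. Put $w=3\gamma M^\circ e_{j_1}/\bar m_1^\circ$ and $u=h^2-w$. Then $w'\hat Aw\le1$ and
$$w_{r_2}\le3\gamma\sqrt{\bar m_2^\circ/\bar m_1^\circ}\le\frac1{2\gamma}.$$
So $u_{r_2}\ge1/(2\gamma)$ and $u_{j_1}\le-2\gamma$.

In both cases $u'\hat Au\le4$ by the triangle inequality. Also, for one of the two pairs in the statement, $u_i^+u_j^-\ge1$. That pair consists of distinct nodes and is no longer eligible, so $\hat A_{ij}\le-1$. This contradicts (6). ∎

**Proof of Proposition 3 and Corollary 1:** We first prove the following claim.

*Claim. If some $C\subseteq\mathcal E$ with $|C|\le k$ tips a system, then $O(kL^6)$ links that tip it can be found in polynomial time.*

Let $A$ be the initial matrix, and let $Q$ be the set of links built so far. Fix $x^*\ge0$, $x^*\ne0$, with $(x^*)'(A-C)x^*\le0$. For every $Q$,
$$(x^*)'(A-Q)x^*\le(x^*)'(C\setminus Q)x^*.\tag{15}$$

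*Phase 1.* Call the procedure of Lemma 4. By (15) the system cannot become calm. If it tips, we are done. Otherwise it is hot, and we let $r=r_1$ be as in Lemma 5.

*Phase 2.* Start a new copy of the procedure on the *reduced* system, in which $r$ is deleted. Links added there are also added to the full system. After each call there are three cases:

- If the full system has tipped, stop. This includes the case in which the reduced system has tipped.
- Otherwise, if the report is hot, tip the full system with the links of Lemma 5 and stop.
- Otherwise the reduced system is calm. Add the batch described below, and call the procedure again.

To choose the batch, define
$$F(Q)=\sup\{-x'(A-Q)x:\ x_r=1\}.$$
The supremum can be restricted to $x\ge0$, so $F$ is increasing and supermodular by the proof of Lemma 1. We have $F(Q)<0$ as long as the full system has not tipped. Since the reduced system is calm, (15) forces $x^*_r>0$. Hence $F(C)\ge0$.

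Let $h\ge0$ attain $F(Q)$. Let $M^\circ$ be the inverse of the current reduced matrix, padded with zeros at $r$. The vector $(A-Q)h$ vanishes off $r$, so for any set $P$ of remaining eligible links,
$$F(Q\cup P)-F(Q)=h'Ph+\sup_{y:\,y_r=0}\big\{2y'Ph-y'(A-Q-P)y\big\}.$$
Choosing $y=M^\circ Ph\ge0$ gives
$$F(Q\cup P)-F(Q)\ge h'Ph+(Ph)'M^\circ(Ph).\tag{16}$$
For $\tilde C=C\setminus Q$, calmness gives
$$F(Q\cup C)-F(Q)\le h'\tilde Ch+2(\tilde Ch)'M^\circ(\tilde Ch).\tag{17}$$

Form two candidate sets of links. The first is the single eligible link with the largest product $h_ih_j$. For the second, take as items the ordered eligible pairs $(i,j)$ with $j\ne r$, with location $j$ and weight $h_i$. Apply Lemma 3 to the reduced matrix with size $2k$, and take the underlying links.

If either candidate tips the full system, add it and stop. Otherwise add the nonempty subset of a candidate that has the highest gain in $F$ per link, computed as in Proposition 1. Call this gain per link $\pi$.

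Applying (16) to the first candidate gives $h'\tilde Ch\le k\pi$. The set $\tilde C$ yields at most $2k$ items, so (16) for the second candidate and Lemma 3 give
$$(\tilde Ch)'M^\circ(\tilde Ch)\le2k\cdot12(L+1)\pi.$$
By (17), Lemma 2 applies with $\kappa=1+48(L+1)$. So the batches that do not tip the system contain $O(kL)$ links in total.

The two copies of the procedure add $O(kL^6)$ links, and the last step adds at most $2k$. Every calm round adds a link, so the process ends in polynomial time with the system tipped. This proves the claim.

If no such $C$ exists, the algorithm may be unable to continue or may exceed this bound on links. In either event we let it report failure.

*Corollary 1.* Use the system (3) for a target $v$ on aggregate action, and $A=\tau I-G$ for a target $\tau$ on the spectral radius. Run the algorithm for $k=1,2,4,\dots$. It succeeds for some $k<2k^*$.

*Proposition 3.* Run the algorithm on (3), with the budget rounded up to a power of two. It succeeds whenever $v\le\mathrm{OPT}_k$. By Cramer's rule, there is a computable integer $\Omega$ of polynomial bit length such that every finite value of $b(G+Q)$ is a fraction with numerator and denominator at most $\Omega$.

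If the algorithm succeeds at $v=\Omega+1$, its output has $b=\infty$ and we are done. Otherwise bisect the interval $[b(G),\Omega+1]$, keeping a success at the lower end (initially $Q=\emptyset$) and a failure at the upper end. The upper end always exceeds $\mathrm{OPT}_k$. Once the interval is shorter than $\Omega^{-2}$, the set $Q$ found at the lower end satisfies $b(G+Q)>\mathrm{OPT}_k-\Omega^{-2}$. Distinct finite values differ by at least $\Omega^{-2}$, so $b(G+Q)\ge\mathrm{OPT}_k$. ∎
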